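\documentclass{scrartcl}
\KOMAoptions{paper=a4,abstract=on}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\CZ}{\mathcal{C}^{(0)}}
\newcommand{\CCC}{\mathcal{A}_0(\mathcal{C})}
\newcommand{\cc}{\mathrm{C}_c}
\newcommand{\czero}{\mathrm{C}_0}
\newcommand{\s}{\mathbf{d}}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\dls}{D_{\lambda(s)}}
\newcommand{\dlt}{D_{\lambda(t)}}
\newcommand{\dlst}{D_{\lambda(st)}}
\newcommand{\drs}{D_{\rho(s)}}
\newcommand{\dtt}{\widetilde{\delta}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bis}{\operatorname{Bis}}
\newcommand{\spf}{\overline{\operatorname{span}}}
\newcommand{\cont}{\subseteq}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
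\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{rem}[teo]{Remark}

\title{\'Etale categories, semicrossed products,\\ and partitions of unity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We give a short proof of the theorem of Machado and de Castro \cite{MC} which identifies the operator algebra of the category of germs of a restriction semigroup action with the semicrossed product of the action. The proof uses only continuous functions: the measure theory is replaced by an induction, the Cauchy--Schwarz inequality and an approximate unit. It also shows that second countability can be dropped from the theorem and from its corollaries.
\end{abstract}

\tableofcontents

\section*{Introduction}\addcontentsline{toc}{section}{Introduction}

Groupoid $C^*$-algebras go back to Renault \cite{renault}, and crossed products by inverse semigroups to Sieben \cite{sieben}. The two constructions were linked by Paterson \cite{paterson} and by Quigg and Sieben \cite{QS}. Exel \cite{exel} then proved, under countability assumptions, that the crossed product of an inverse semigroup action on a space is the $C^*$-algebra of its groupoid of germs, Hausdorff or not. Those assumptions have since been removed. Neshveyev \cite{N} does this with direct integrals and notes that the result also follows from work of Bardadyn, Kwa\'sniewski and McKee \cite{BKM}. Sekiyama \cite[Appendix C]{sekiyama} gives a proof without disintegration.

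Kudryavtseva and Lawson \cite{KL} asked for a non-self-adjoint version of this theory, with \'etale categories in place of groupoids. Machado and de Castro supplied one. Their main result \cite[Theorem 3.19]{MC} is an isometric isomorphism
\[
\A(\C(\theta,S,X))\cong \czero(X)\rtimes_\alpha S
\]
for every \'etale action $\theta$ of a restriction semigroup $S$ on a second countable locally compact Hausdorff space $X$. The algebraic side of the subject has been developed further in \cite{K,BJK}, but we know of no other proof of this isomorphism.

Three things have to be shown.
\begin{enumerate}[(a)]
\item The integrated form of a covariant pair is well defined on functions on the category.
\item It is contractive on the functions supported in any bisection, including bisections that do not come from $S$.
\item Every representation is an integrated form.
\end{enumerate}
In \cite[Subsection 3.2]{MC}, all three rest on extending representations to bounded Borel functions. The covariance relation is extended by Dynkin's $\pi$--$\lambda$ theorem. Then (a) is proved by gluing complex measures, with a second use of Dynkin's theorem, and (b) by cutting an operator into completely orthogonal pieces along a Borel partition. The groupoid proofs never have to face (b), which for them is immediate from the $C^*$-identity. For a category there is no involution, and $S$ may be represented by contractions that are not partial isometries.

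Our purpose is to prove (a), (b) and (c) by three brief arguments with continuous functions, valid for every locally compact Hausdorff space $X$. For (a), near each relevant point two terms of a vanishing sum can be merged, and an induction shows that the corresponding operator $T$ satisfies $TT^*=0$. For (b), we put one square root of a partition of unity on the range side and the other on the source side, and apply the Cauchy--Schwarz inequality. For (c), we take strong limits along an approximate unit.

Each argument has antecedents. The observation that a nonzero term of a vanishing sum must meet a second term appears in \cite{QS}, in the Hausdorff case. Without the Hausdorff property, such sums are handled by approximation in \cite[Proposition B.2]{BM}, and by an induction on the number $n$ of terms, with errors of size $2^n\varepsilon$, in the proof of \cite[Proposition 1.1]{NS}. Our induction works with an annihilator ideal instead and needs no estimates. The argument for (b) is a continuous analogue of the classical Cauchy--Schwarz bound for integrated groupoid representations \cite{renault}. The argument for (c) is not new in substance: it is the one used for inverse semigroups in \cite[Proposition 5.6]{sieben} and \cite[Lemma 2.2]{N}, arranged so as to avoid the involution.

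The paper is organized as follows. Sections \ref{sec:cat} and \ref{sec:semi} recall the definitions of the two algebras. Section \ref{sec:germs} describes the category of germs, and Subsection \ref{sub:main} proves (a), (b), (c) and the main result, Theorem \ref{thm:main}. No result of \cite{MC} is used in that proof. Subsection \ref{sub:groupoid} treats groupoids.

\section{\'Etale categories and their representations}\label{sec:cat}

The definitions in this section and the next are those of \cite{MC}.

\begin{defi}
An \textbf{\'etale category} is a small category with topologies on its set $\C$ of morphisms and its set $\CZ$ of objects, such that $\CZ$ is locally compact Hausdorff, composition is continuous, the source and range maps $\s,\rr:\C\to\CZ$ are local homeomorphisms, and the unit map $\CZ\to\C$ is an embedding. A \textbf{bisection} is an open set $U\cont\C$ such that the restrictions $\s_U$ and $\rr_U$ are injective.
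\end{defi}

We identify objects with their identity morphisms. The space $\C$ need not be Hausdorff. If $V\cont\C$ is open and Hausdorff, then it is locally compact, and we extend the functions in $\cc(V)$ by zero to $\C$. Thus $\cc(W)\cont\cc(V)$ for open $W\cont V$. The linear span of all the spaces $\cc(V)$ is denoted by $\CCC$, and carries the product
\[
(F\ast G)(z)=\sum_{ab=z}F(a)G(b).
\]
Juxtaposition of functions always means the pointwise product.

\begin{defi}\label{def:rep}
A \textbf{representation} of $\CCC$ is an algebra homomorphism $\Pi:\CCC\to B(H)$, with $H$ a Hilbert space, which satisfies
\begin{enumerate}[(i)]
\item $\|\Pi(F)\|\leq\|F\|_\infty$ whenever $U$ is a bisection and $F\in\cc(U)$;
\item $\Pi(\overline f)=\Pi(f)^*$ whenever $f\in\cc(\CZ)$.
\end{enumerate}
The \textbf{operator algebra} $\A(\C)$ is the Hausdorff completion of $\CCC$ for the seminorm $\|F\|_0=\sup_\Pi\|\Pi(F)\|$.
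\end{defi}

We shall use three textbook facts, in which $Y$ is a locally compact Hausdorff space.
\begin{enumerate}
\item[(F1)] If open sets $V_1,\dots,V_n\cont Y$ cover a compact set $K$, there are nonnegative $\eta_i\in\cc(V_i)$ whose sum is at most $1$ on $Y$ and equal to $1$ on $K$ (see \cite[Theorem 2.13]{rudin} and its proof). The case $n=1$ is Urysohn's lemma.
\item[(F2)] A closed ideal of $\czero(Y)$ contains every function in $\czero(Y)$ that vanishes on the common zero set of the ideal.
\item[(F3)] A net of contractions on $H$ that converges pointwise on a set with dense span converges strongly to a contraction. Multiplication of contractions is jointly strongly continuous.
\end{enumerate}

\section{Restriction semigroups and their semicrossed products}\label{sec:semi}

\begin{defi}
A \textbf{restriction semigroup} $(S,E,\lambda,\rho)$ consists of a semigroup $S$, a nonempty commutative subsemigroup $E$ of idempotents, and maps $\lambda,\rho:S\to E$ that fix $E$ pointwise and satisfy, for $s,t\in S$ and $e\in E$,
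\begin{align*}
s\lambda(s)&=s, & \lambda(st)&=\lambda(\lambda(s)t), & es&=s\lambda(es),\\
\rho(s)s&=s, & \rho(st)&=\rho(s\rho(t)), & se&=\rho(se)s.
\end{align*}
An \textbf{\'etale action} $\theta$ of $S$ on a locally compact Hausdorff space $X$ consists of an open cover $\{D_e\}_{e\in E}$ of $X$ and homeomorphisms $\theta_s:\dls\to\drs$ such that $\theta_{st}=\theta_s\theta_t$ as partial maps.
\end{defi}

We fix such an action from now on. It follows from the definition that $\theta_e$ is the identity of $D_e$, that $D_{ee'}=D_e\cap D_{e'}$, and that $\dlst=\theta_t^{-1}(\dls)$. We regard $\czero(D_e)$ as an ideal of $\czero(X)$. The induced action $\alpha$ is given by
\[
\alpha_s:\czero(\dls)\to\czero(\drs),\qquad \alpha_s(g)=g\circ\theta_s^{-1}.
\]

\begin{defi}\label{def:cov}
A \textbf{covariant pair} $(\pi,\sigma)$ consists of a $*$-homomorphism $\pi:\czero(X)\to B(H)$ and a semigroup homomorphism $\sigma$ from $S$ to the contractions on $H$ such that
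\begin{enumerate}[(i)]
\item $\pi(\alpha_s(g))\sigma_s=\sigma_s\pi(g)$ for $s\in S$ and $g\in\czero(\dls)$;
\item for $e\in E$, $\sigma_e$ is the orthogonal projection onto $H_e:=\spf\ \pi(\czero(D_e))H$.
\end{enumerate}
\end{defi}

Condition (ii) implies that
\begin{equation}\label{eq:absorb}
\sigma_e\pi(h)=\pi(h),\qquad h\in\czero(D_e).
\end{equation}

\begin{defi}
Let $L_\alpha$ be the algebra of finite formal sums $\sum_s f_s\dtt_s$, with $f_s\in\czero(\drs)$ and product $(f\dtt_s)(f'\dtt_t)=\alpha_s(\alpha_s^{-1}(f)f')\dtt_{st}$. For a covariant pair, let $\pi\times\sigma$ be the linear map on $L_\alpha$ that sends $f\dtt_s$ to $\pi(f)\sigma_s$. The \textbf{semicrossed product} $\czero(X)\rtimes_\alpha S$ is the Hausdorff completion of $L_\alpha$ for the seminorm $\|a\|_0=\sup_{(\pi,\sigma)}\|(\pi\times\sigma)(a)\|$.
\end{defi}

It is convenient to put coefficients on the right. For $g\in\czero(\dls)$ write $\dtt_sg:=\alpha_s(g)\dtt_s$, so that $(\pi\times\sigma)(\dtt_sg)=\sigma_s\pi(g)$. If also $h\in\czero(\dlt)$, then $(g\circ\theta_t)h\in\czero(\dlst)$ and $g\,\alpha_t(h)=\alpha_t((g\circ\theta_t)h)$. Hence
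\begin{align}
(\dtt_sg)(\dtt_th)&=\dtt_{st}\big((g\circ\theta_t)h\big),\label{eq:prodL}\\
\sigma_s\pi(g)\,\sigma_t\pi(h)&=\sigma_s\pi(g\,\alpha_t(h))\sigma_t=\sigma_{st}\,\pi\big((g\circ\theta_t)h\big).\label{eq:prodH}
\end{align}
When $g\in\cc(\dls)$ and $h\in\cc(\dlt)$, the function $(g\circ\theta_t)h$ vanishes off the compact set $\supp h\cap\theta_t^{-1}(\supp g)\cont\dlst$, and so lies in $\cc(\dlst)$.

\section{The category of germs and its operator algebra}\label{sec:germs}

For $x\in\dls$, the \textbf{germ} $[s,x]$ is the class of $(s,x)$ under the equivalence relation
\[
(s,x)\sim(t,y)\iff x=y\text{ and }se=te\text{ for some }e\in E\text{ with }x\in D_e.
\]
The \textbf{category of germs} $\C=\C(\theta,S,X)$ has the points of $X$ as objects and the germs as morphisms, with
\[
\s([s,x])=x,\qquad \rr([s,x])=\theta_s(x),\qquad [s,\theta_t(x)]\,[t,x]=[st,x].
\]
The identity at $x$ is $[e,x]$, for any $e\in E$ with $x\in D_e$. The product does not depend on representatives. Indeed, if $te=t'e$ and $se'=s'e'$ with $x\in D_e$ and $\theta_t(x)\in D_{e'}$, then $k=e\lambda(e'te)$ satisfies $x\in D_k$ and $stk=se'te=s'e't'e=s't'k$.

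For $s,t\in S$ the set of $x$ with $[s,x]=[t,x]$ is open. So the sets $\{[s,x]\mid x\in V\}$, with $V\cont\dls$ open, are a basis for a topology in which $x\mapsto[s,x]$ is a homeomorphism from $\dls$ onto an open set $\Theta_s$. In these charts $\s$ and the unit map are identities, $\rr$ is $\theta_s$, and composition is $(\theta_t(x),x)\mapsto x$. Thus $\C$ is an \'etale category, $X$ is a bisection, and the sets $\Theta_s$ are bisections covering $\C$.

For $g\in\cc(\dls)$, define $\delta_sg\in\cc(\Theta_s)$ by $(\delta_sg)([s,x])=g(x)$. Every element of $\cc(\Theta_s)$ has this form. For $e\in E$ we have $\Theta_e=D_e$ and $\delta_eg=g$.

\begin{lemma}\label{lem:basic}
The functions $\delta_sg$ span $\CCC$, and
\begin{equation}\label{eq:prodC}
\delta_sg\ast\delta_th=\delta_{st}\big((g\circ\theta_t)h\big),\qquad g\in\cc(\dls),\ h\in\cc(\dlt).
\end{equation}
\end{lemma}

\begin{proof}
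Let $V\cont\C$ be open and Hausdorff and let $F\in\cc(V)$. Finitely many sets $\Theta_{s_i}$ cover the support of $F$ in $V$, so (F1) gives
\begin{equation}\label{eq:partition}
F=\sum_iF\eta_i,\qquad 0\leq\eta_i\in\cc(V\cap\Theta_{s_i}),\qquad \sum_i\eta_i\leq1.
\end{equation}
Since $F\eta_i\in\cc(\Theta_{s_i})$, the first claim follows.

If $z=ab$ with $a\in\Theta_s$ and $b\in\Theta_t$, then $b=[t,x]$ and $a=[s,\theta_t(x)]$, where $x=\s(z)$. Such a factorization is therefore unique, and exists exactly when $z\in\Theta_{st}$. It contributes $g(\theta_t(x))h(x)$ to the convolution.
\end{proof}

\subsection{The semicrossed product structure}\label{sub:main}

We begin with step (a): covariant pairs respect all linear relations among the functions $\delta_sg$.

\begin{lemma}\label{lem:kernel}
Let $(\pi,\sigma)$ be a covariant pair, and let $s_i\in S$ and $g_i\in\cc(D_{\lambda(s_i)})$ for $1\leq i\leq n$. If $\sum_i\delta_{s_i}g_i=0$, then the operator $T=\sum_i\sigma_{s_i}\pi(g_i)$ is zero.
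\end{lemma}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Consider the closed ideal
\[
I=\{h\in\czero(X)\mid T\pi(h)=0\}.
\]
It suffices to show that every $\overline{g_i}$ lies in $I$, for then
\[
TT^*=\sum_iT\pi(\overline{g_i})\sigma_{s_i}^*=0.
\]
By (F2), this amounts to finding, whenever $g_i(x)\neq0$, some $h\in I$ with $h(x)\neq0$.

Fix such $i$ and $x$. The $i$-th term of the vanishing sum is nonzero at $[s_i,x]$, hence so is the $j$-th term for some $j\neq i$. Then $[s_i,x]=[s_j,x]$, so $s_ie=s_je$ for some $e\in E$ with $x\in D_e$. Choose $h\in\cc(D_e\cap D_{\lambda(s_i)}\cap D_{\lambda(s_j)})$ with $h(x)\neq0$. The germs of $s_i$ and $s_j$ agree on the support of $h$, and $\sigma_{s_i}\sigma_e=\sigma_{s_j}\sigma_e$. Together with \eqref{eq:absorb}, this gives
\[
\delta_{s_i}(g_ih)=\delta_{s_j}(g_ih),\qquad \sigma_{s_i}\pi(g_ih)=\sigma_{s_j}\pi(g_ih).
\]
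So, putting $g_j'=(g_i+g_j)h$ and $g_k'=g_kh$ for $k\neq i,j$, we get
\[
\sum_{k\neq i}\delta_{s_k}g_k'=(h\circ\s)\sum_k\delta_{s_k}g_k=0,\qquad
\sum_{k\neq i}\sigma_{s_k}\pi(g_k')=T\pi(h).
\]
These sums over $k\neq i$ have $n-1$ terms, so $h\in I$ by the induction hypothesis.
\end{proof}

Covariant pairs can now be integrated. The norm estimate below is step (b).

\begin{prop}\label{prop:int}
For every covariant pair $(\pi,\sigma)$ there is a representation $\Pi$ of $\CCC$ such that
\begin{equation}\label{eq:link}
\Pi(\delta_sg)=\sigma_s\pi(g),\qquad s\in S,\ g\in\cc(\dls).
\end{equation}
\end{prop}

\begin{proof}
By Lemmas \ref{lem:basic} and \ref{lem:kernel}, formula \eqref{eq:link} defines a linear map on $\CCC$. It is multiplicative by \eqref{eq:prodH} and \eqref{eq:prodC}. By \eqref{eq:absorb} it agrees with $\pi$ on each $\cc(D_e)$, hence on $\cc(X)$ by (F1). This gives condition (ii) of Definition \ref{def:rep}.

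For condition (i), let $U$ be a bisection. For $G\in\cc(U)$, put $G^{\s}=G\circ\s_U^{-1}$ and $G^{\rr}=G\circ\rr_U^{-1}$, extended by zero to elements of $\cc(X)$. Both assignments preserve pointwise operations and supremum norms. If $G\in\cc(U\cap\Theta_s)$, then $G=\delta_sG^{\s}$ and $\alpha_s(G^{\s})=G^{\rr}$.

Given $F\in\cc(U)$, take $s_i$ and $\eta_i$ as in \eqref{eq:partition} with $V=U$, and set
\[
p_i=(F\sqrt{\eta_i})^{\rr},\qquad q_i=(\sqrt{\eta_i})^{\s}.
\]
Then $\sum_i|p_i|^2=(|F|^2)^{\rr}\leq\|F\|_\infty^2$ and $\sum_iq_i^2=(\sum_i\eta_i)^{\s}\leq1$. By covariance,
\[
\Pi(F)=\sum_i\sigma_{s_i}\pi\big((F\sqrt{\eta_i})^{\s}\big)\pi(q_i)=\sum_i\pi(p_i)\,\sigma_{s_i}\,\pi(q_i).
\]
As the $\sigma_{s_i}$ are contractions, the Cauchy--Schwarz inequality yields, for $\xi,\zeta\in H$,
\begin{align*}
|\langle\Pi(F)\xi,\zeta\rangle|
&\leq\sum_i\|\pi(q_i)\xi\|\,\|\pi(\overline{p_i})\zeta\|\\
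&\leq\Big\langle\pi\Big(\sum_iq_i^2\Big)\xi,\xi\Big\rangle^{1/2}
\Big\langle\pi\Big(\sum_i|p_i|^2\Big)\zeta,\zeta\Big\rangle^{1/2}
\leq\|F\|_\infty\|\xi\|\,\|\zeta\|.\qedhere
\end{align*}
\end{proof}

Step (c) is the converse. Its proof follows \cite[Proposition 5.6]{sieben} and \cite[Lemma 2.2]{N}.

\begin{prop}\label{prop:dis}
For every representation $\Pi:\CCC\to B(H)$ there is a covariant pair $(\pi,\sigma)$ satisfying \eqref{eq:link}.
\end{prop}

\begin{proof}
On $\cc(X)$ convolution is the pointwise product and $\Pi$ is a contractive $*$-homomorphism. Let $\pi$ be its extension to $\czero(X)$, and define $H_e$ as in Definition \ref{def:cov}. Applying \eqref{eq:prodC} to $s\lambda(s)=s=\rho(s)s$, we find
\begin{equation}\label{eq:module}
\Pi(\delta_su)\pi(g)=\Pi(\delta_s(ug))=\pi(\alpha_s(g))\Pi(\delta_su),\qquad u,g\in\cc(\dls).
\end{equation}

Say that a net $(u_i)$ \emph{exhausts} an open set $D\cont X$ if $u_i\in\cc(D)$, $0\leq u_i\leq1$, and for each compact $K\cont D$ we eventually have $u_i=1$ on $K$. Such nets exist by (F1). Let $(u_i)$ exhaust $\dls$, and consider the contractions $\Pi(\delta_su_i)$.

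For $g\in\cc(\dls)$, equation \eqref{eq:module} shows that $\Pi(\delta_su_i)\pi(g)=\Pi(\delta_sg)$ eventually. For $\xi\perp H_{\lambda(s)}$ we have $\pi(u_i)\xi=0$. Choosing $v\in\cc(\dls)$ with $vu_i=u_i$, we then get $\Pi(\delta_su_i)\xi=\Pi(\delta_sv)\pi(u_i)\xi=0$. By (F3), the net $\Pi(\delta_su_i)$ converges strongly to a contraction $\sigma_s$ which satisfies \eqref{eq:link} and vanishes on $H_{\lambda(s)}^\perp$.

These two properties determine $\sigma_s$, so it does not depend on the net. For $s=e\in E$ they say that $\sigma_e$ is the orthogonal projection onto $H_e$. Taking the limit along $u=u_i$ in \eqref{eq:module} gives $\sigma_s\pi(g)=\pi(\alpha_s(g))\sigma_s$, which extends to $g\in\czero(\dls)$ by continuity.

Finally, let $(v_j)$ exhaust $\dlt$. If $K\cont\dlst$ is compact, then $K\cont\dlt$ and $\theta_t(K)$ is a compact subset of $\dls$. Hence the net $((u_i\circ\theta_t)v_j)_{(i,j)}$ exhausts $\dlst$. By (F3) and \eqref{eq:prodC},
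\[
\sigma_s\sigma_t=\lim_{(i,j)}\Pi(\delta_su_i)\Pi(\delta_tv_j)=\lim_{(i,j)}\Pi\big(\delta_{st}((u_i\circ\theta_t)v_j)\big)=\sigma_{st}.\qedhere
\]
\end{proof}

The main theorem follows by comparing seminorms. For second countable $X$ it is \cite[Theorem 3.19]{MC}.

\begin{teo}\label{thm:main}
Let $\theta$ be an \'etale action of a restriction semigroup $S$ on an arbitrary locally compact Hausdorff space $X$, and let $\alpha$ be the induced action on $\czero(X)$. There is an isometric algebra isomorphism
\[
\czero(X)\rtimes_\alpha S\longrightarrow\A(\C(\theta,S,X))
\]
that sends $\dtt_sg$ to $\delta_sg$ for all $s\in S$ and $g\in\cc(\dls)$.
\end{teo}

\begin{proof}
Let $L'_\alpha$ be the span of the elements $\dtt_sg$ with $g\in\cc(\dls)$. It is a subalgebra of $L_\alpha$ by \eqref{eq:prodL}, and it is dense because $\|\dtt_sg\|_0\leq\|g\|_\infty$ for all $g\in\czero(\dls)$. By \eqref{eq:prodL} and Lemma \ref{lem:basic}, the linear map $\psi:L'_\alpha\to\CCC$ given by $\psi(\dtt_sg)=\delta_sg$ is a surjective homomorphism.

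Equation \eqref{eq:link} says that $\Pi\circ\psi=\pi\times\sigma$ on $L'_\alpha$. So Proposition \ref{prop:int} gives $\|a\|_0\leq\|\psi(a)\|_0$ for $a\in L'_\alpha$, and Proposition \ref{prop:dis} gives the opposite inequality. Thus $\psi$ induces an isometric isomorphism of the Hausdorff completions.
\end{proof}

\begin{rem}
Give both algebras the matrix norms obtained by taking suprema over their defining representations. The last paragraph of the proof applies equally to matrices over $L'_\alpha$, so the isomorphism is completely isometric.
\end{rem}

We can now remove second countability from \cite[Corollaries 3.20 and 3.21]{MC}. Recall that $\A(S)$ is the Hausdorff completion of $\mathbb{C}[S]$ with respect to the representations of $S$ by Hilbert space contractions that send $E$ to orthogonal projections. The canonical action of $S$ is on the space $\widehat E$ of nonzero multiplicative maps $\phi:E\to\{0,1\}$, with the topology of pointwise convergence. It is given by $D_e=\{\phi\mid\phi(e)=1\}$ and $\theta_s(\phi)(e)=\phi(\lambda(es))$.

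\begin{cor}
There are isometric isomorphisms
\begin{enumerate}[\upshape(i)]
\item $\A(S)\cong\A(\C(\theta,S,\widehat E))$ for every restriction semigroup $S$, where $\theta$ is the canonical action;
\item $\A(\D)\cong\czero(\D^{(0)})\rtimes\bis(\D)$ for every \'etale category $\D$, where the restriction semigroup $\bis(\D)$ of bisections acts by $\theta_U=\rr_U\circ\s_U^{-1}$.
\end{enumerate}
\end{cor}

\begin{proof}
By \cite[Theorem 2.35]{MC}, $\A(S)$ is isometrically isomorphic to $\czero(\widehat E)\rtimes_\alpha S$. By \cite[Theorem 3.4]{MC}, $\D$ is isomorphic to $\C(\theta,\bis(\D),\D^{(0)})$ as a topological category. Neither result assumes countability, so Theorem \ref{thm:main} gives both claims.
\end{proof}

\subsection{The case of groupoids}\label{sub:groupoid}

For an \'etale groupoid $\G$, the algebra $\A_0(\G)$ has the involution $F^*(z)=\overline{F(z^{-1})}$, and $C^*(\G)$ is its completion with respect to all $*$-representations. The equality below is proved in \cite[Subsection 3.4]{MC} when $\G^{(0)}$ is second countable or $\G$ is covered by compact bisections. See also \cite{BKM} for the general case in the language of $L^p$-operator algebras.

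\begin{cor}
For every \'etale groupoid $\G$ one has $\A(\G)=C^*(\G)$.
\end{cor}

\begin{proof}
Every $*$-representation of $\A_0(\G)$ is contractive on $\cc(U)$ for each bisection $U$ \cite[Proposition 3.14]{exel}, and so satisfies Definition \ref{def:rep}. It remains to show that every representation $\Pi$ in that sense preserves the involution.

By \cite[Proposition 5.4]{exel}, we may assume that $\G=\C(\theta,S,X)$ for an inverse semigroup $S$, with $\lambda(s)=s^*s$ and $\rho(s)=ss^*$. Take $(\pi,\sigma)$ from Proposition \ref{prop:dis}. The operators $\sigma_s$ and $\sigma_{s^*}$ restrict to mutually inverse contractions, hence unitaries, between $H_{\lambda(s)}$ and $H_{\rho(s)}$. They vanish on the respective orthogonal complements, so $\sigma_{s^*}=\sigma_s^*$. Since $[s,x]^{-1}=[s^*,\theta_s(x)]$, we have $(\delta_sg)^*=\delta_{s^*}\alpha_s(\overline g)$. Therefore
\[
\Pi\big((\delta_sg)^*\big)=\sigma_s^*\,\pi(\alpha_s(\overline g))=\big(\pi(\alpha_s(g))\sigma_s\big)^*=\Pi(\delta_sg)^*,
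\]
and the functions $\delta_sg$ span $\A_0(\G)$ by Lemma \ref{lem:basic}.
\end{proof}

\end{document}
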